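\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\db}{\overline\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title[The Kobayashi Distance for Circle Endomorphisms]{The Kobayashi Distance on Teichm\"uller Spaces of Circle Endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Kobayashi and Teichm\"uller distances agree on the Teichm\"uller space of uniformly symmetric circle endomorphisms, answering a question of Jiang, and also on the space of symmetric structures invariant under any Fuchsian group. The main tool is an extension operator for quasisymmetric maps that commutes with affine maps and whose dilatation is within a factor $1+\epsilon$ of the least possible.
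\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

Let $\Hp$ be the upper half-plane and $\D$ the unit disc. For a quasiconformal map $F$ put
$$
\mu_F:=\frac{\db F}{\partial F},\qquad K(F):=\frac{1+\|\mu_F\|_\infty}{1-\|\mu_F\|_\infty}.
$$
An increasing homeomorphism $h$ of $\R$ is quasisymmetric if it is the boundary function of a quasiconformal self-map $F$ of $\Hp$. The least possible value of $K(F)$ is denoted by $K^*(h)$.

A family $\cF$ of increasing homeomorphisms of $\R$ is \emph{uniformly symmetric} if it is uniformly equicontinuous and
\begin{equation}\label{sym}
\lim_{t\to0^+}\frac{f(x+t)-f(x)}{f(x)-f(x-t)}=1\quad\text{uniformly in } x\in\R \text{ and } f\in\cF .
\end{equation}
A single map $f$ is symmetric if $\{f\}$ is uniformly symmetric.

Let $QS$ be the group of quasisymmetric $h$ with $h(x+1)=h(x)+1$. Its elements act on the unit circle through $x\mapsto e^{2\pi i x}$. The asymptotic Teichm\"uller space $AT$ of Gardiner and Sullivan \cite{GS} is the set of classes $[h]$, $h\in QS$, where $[h]=[\tilde h]$ if $\tilde h\circ h^{-1}$ is symmetric. It is a complex Banach manifold, and its Teichm\"uller distance is
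$$
d_{AT}([h],[\tilde h]):=\tfrac12\log H(\tilde h\circ h^{-1}).
$$
Here the boundary dilatation $H(h)$ is the infimum of $K(F|_A)$ over all quasiconformal extensions $F$ of $h$ to $\D$ and all annuli $A=\{r<|z|<1\}$.

For a collection $\fF$ of uniformly symmetric families, define
$$
AT(\fF):=\big\{[h]\in AT:\ h\cF h^{-1}\text{ is uniformly symmetric for every }\cF\in\fF\big\}.
$$
The Kobayashi distance $d_\fF$ is the largest pseudodistance on $AT(\fF)$ that is not expanded by any holomorphic map from $\D$ into $AT(\fF)$. We normalize the Poincar\'e distance by $d_\D(0,t)=\frac12\log\frac{1+|t|}{1-|t|}$.

Two cases of this construction have been studied. In the first, $q(x)=Nx$ for an integer $N\ge2$, and $\fF$ consists of the one family $\{q^{-n}:n\geq1\}$. Then $\cT_N:=AT(\fF)$ is the Teichm\"uller space of uniformly symmetric circle endomorphisms of degree $N$, the point $[h]$ representing the endomorphism $h\circ q\circ h^{-1}$. This space goes back to Sullivan \cite{Sul} and was developed by Gardiner and Jiang \cite{GJ,J}. It is the completion of the space of $C^{1+\alpha}$ expanding circle maps in the distance $d_{AT}$. In the second case, $\Gamma$ is a Fuchsian group acting on $\D$, and $\fF$ consists of the singletons $\{\gamma\}$, where $\gamma$ is the lift to $\R$ of an element of $\Gamma$. This gives Matsuzaki's space $AT(\Gamma)$ of invariant symmetric structures \cite{Ma}.

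We recall the earlier work on the comparison of the two distances. Royden \cite{Ro} proved that they agree on finite dimensional Teichm\"uller spaces. Gardiner \cite{G1} removed the restriction on the dimension, and Earle, Kra and Krushkal \cite{EKK} gave a proof by holomorphic motions. Earle, Gardiner and Lakic \cite{EGL2} proved equality on the space of asymptotically conformal classes; see also Hu, Jiang and Wang \cite{HJW}. Jiang asked whether equality holds on $\cT_N$, see \cite{J}, and to our knowledge this has remained open.

The difficulty is that $d_{AT}$ is computed with arbitrary extensions, whereas the disc of Beltrami coefficients $t\mu$ can be expected to stay in $AT(\fF)$ only if $\mu$ respects $\fF$. A constraint of this kind can increase the dilatation. McMullen \cite{Mc} proved that the lift to $\Hp$ of a non-conformal Teichm\"uller map between compact surfaces is never extremal for its boundary values. Our main theorem shows that there is no such loss for symmetric structures, whatever the constraint.

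\begin{thm}\label{Main}
Let $\fF$ be any collection of uniformly symmetric families. Then $AT(\fF)$ is a connected closed complex submanifold of $AT$, and $d_\fF=d_{AT}$ on $AT(\fF)$. In particular, the Kobayashi and Teichm\"uller distances agree on $\cT_N$ for every $N\ge2$, and on $AT(\Gamma)$ for every Fuchsian group $\Gamma$.
\end{thm}

The inequality $d_{AT}\le d_\fF$ concerns only the ambient space, and we include a proof of it. The substance of the theorem is the reverse inequality, which we derive from a result on extension operators. The extension of Beurling and Ahlfors \cite{BA} commutes with the affine maps $\zeta\mapsto x+y\zeta$, where $x\in\R$ and $y>0$. That of Douady and Earle \cite{DE} commutes with all M\"obius maps of $\Hp$. Neither is extremal. If only affine maps are considered, extremality can be approached as closely as one likes.

\begin{thm}\label{Ext}
Let $R\ge1$ and $\epsilon>0$. To each quasisymmetric $h$ with $K^*(h)\le R$ one can assign a quasiconformal $C^1$ diffeomorphism $Eh$ of $\Hp$, with boundary function $h$, so that
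\begin{itemize}
\item[(i)] $E(a\circ h\circ b)=a\circ Eh\circ b$ for all affine maps $a$ and $b$;
\item[(ii)] $Eh$ and its first derivatives depend continuously on $h$, for locally uniform convergence;
\item[(iii)] $K(Eh)\le(1+\epsilon)K^*(h)$.
\end{itemize}
\end{thm}

Section \ref{Prelim} collects the classical facts that we use. Theorem \ref{Ext} is proved in Section \ref{Approx}, by improving the Beurling--Ahlfors extension finitely many times. Section \ref{Limits} describes $AT(\fF)$ through the limits of rescalings of a map. In Section \ref{Char} we combine the two to prove Theorem \ref{Main}. We also show there that rescaling at a fixed point embeds $\cT_N$ holomorphically and isometrically in the universal Teichm\"uller space.

We write $A\lesssim B$, or $A=O(B)$, when $|A|\le CB$ for an absolute constant $C$. The letters $x,y$ always denote the real and imaginary parts of $z$, and $\xi,\eta$ those of $\zeta$. A subscript $z$ never denotes a derivative.

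\section{Preliminaries}\label{Prelim}

For $z\in\Hp$ let $a_z(\zeta):=x+y\zeta$. For an increasing homeomorphism $h$ of $\R$ put
$$
h[z]:=h(x)+i\big(h(x+y)-h(x)\big),\qquad h_z:=a_{h[z]}^{-1}\circ h\circ a_z .
$$
The rescaling $h_z$ is \emph{normalized}, that is, it fixes $0$ and $1$. The map $z\mapsto h[z]$ is a bijection of $\Hp$, and
\begin{equation}\label{chain}
(h_z)_w=h_{a_z(w)},\qquad (g\circ h)_z=g_{h[z]}\circ h_z,\qquad K^*(h_z)=K^*(h).
\end{equation}
We fix a metric $\dist$ for locally uniform convergence on $\R$. Let $X_R$ be the set of normalized $h$ with $K^*(h)\le R$. The map $(h,z)\mapsto h_z$ is continuous from $X_R\times\Hp$ to $X_R$. For $m\in C(X_R)$ we set
$$
m^h(z):=m(h_z),\quad\text{so that}\quad m^{h_z}=m^h\circ a_z .
$$

If $\mu\in L^\infty(\Hp)$ and $\|\mu\|_\infty<1$, let $w^\mu$ be the quasiconformal self-map of $\Hp$ with coefficient $\mu$ that fixes $0$, $1$ and $\infty$. The following facts are standard, see \cite{AB,LV}, and \cite{ES} for the last assertion.

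\begin{lm}\label{Standard}
\begin{itemize}
\item[(i)] $X_R$ is compact, and $K^*$ is lower semicontinuous on it.
\item[(ii)] A sequence of $D$-quasiconformal embeddings into $\C$ that fix $0$ and $1$, and whose domains exhaust $\C$, has a subsequence converging locally uniformly to a $D$-quasiconformal homeomorphism of $\C$. If the coefficients converge almost everywhere, their limit is the coefficient of the limit map.
\item[(iii)] If $\|\mu_n\|_\infty\le k<1$ and $\mu_n\to\mu$ almost everywhere, then $w^{\mu_n}\to w^\mu$ locally uniformly on $\Hp\cup\R$. If the convergence $\mu_n\to\mu$ holds in $C^\infty(\Hp)$, these maps are diffeomorphisms and converge in $C^\infty(\Hp)$.
\end{itemize}
\end{lm}

We will also use the composition formula
\begin{equation}\label{comp}
\big|\mu_{F\circ G^{-1}}\circ G\big|=\left|\frac{\mu_F-\mu_G}{1-\overline{\mu_G}\,\mu_F}\right|.
\end{equation}

\subsection{Natural Extensions}

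A \emph{natural extension} on $X_R$ assigns to each $h\in X_R$ a quasiconformal $C^1$ diffeomorphism $Eh$ of $\Hp$ with boundary function $h$, in such a way that $h\mapsto Eh$ is continuous into $C^1(\Hp)$ and
\begin{equation}\label{natural}
Eh\circ a_z=a_{h[z]}\circ E(h_z)\qquad(z\in\Hp).
\end{equation}
For $h$ that is not normalized we put $Eh:=a_{h[i]}\circ E(h_i)$. Then (i) and (ii) of Theorem \ref{Ext} hold. By \eqref{natural},
\begin{equation}\label{coef}
\mu_{Eh}=m^h,\quad\text{where } m(g):=\mu_{Eg}(i)\text{ is continuous on } X_R .
\end{equation}
Since $X_R$ is compact, $\max|m|<1$. Therefore
$$
\theta(E):=\sup_{h\in X_R}\frac{K(Eh)}{K^*(h)}<\infty .
$$

The Beurling--Ahlfors extension \cite{BA} is
$$
E_0h:=\frac{\alpha+\beta}{2}+i(\alpha-\beta),\qquad
\alpha(z):=\frac1y\int_x^{x+y}h,\quad \beta(z):=\frac1y\int_{x-y}^{x}h .
$$
It is a natural extension on every $X_R$. Its first derivatives at $i$ are bounded linear functionals of $h|_{[-1,1]}$, and $E_0(\id)=\id$. Hence
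\begin{equation}\label{BAsmall}
|\mu_{E_0h}(z)|\lesssim\max_{[-1,1]}|h_z-\id| .
\end{equation}

\subsection{Infinitesimally Trivial Coefficients}

Let $A^1$ be the space of integrable holomorphic functions on $\Hp$. For $\mu\in L^\infty(\Hp)$ put
$$
\|\mu\|_*:=\sup\Big\{\Big|\iint_\Hp\mu\phi\Big|:\ \phi\in A^1,\ \|\phi\|_1=1\Big\}.
$$
We call $\mu$ \emph{trivial} if $\|\mu\|_*=0$. The next lemma is classical, but we need its uniform bound and so give the proof.

\begin{lm}\label{Field}
There is an absolute constant $C_0$ such that every trivial $\nu$ equals $\db W$, in the sense of distributions, for some $W$ with $|W(z)|\le C_0\|\nu\|_\infty\,y$. Conversely, if $W$ is smooth and both $W/y$ and $\db W$ are bounded, then $\db W$ is trivial.
\end{lm}

\begin{proof}
Let
$$
\Theta(z,\zeta):=\frac{(z-\bar z)^2}{(\zeta-z)(\zeta-\bar z)^2}=\frac1{\zeta-z}-\frac1{\zeta-\bar z}-\frac{z-\bar z}{(\zeta-\bar z)^2},
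$$
and put $W(z):=-\frac1\pi\iint_\Hp\nu(\zeta)\Theta(z,\zeta)\,d\xi\,d\eta$. The substitution $\zeta=a_z(\zeta')$ gives the bound on $W$. As a distribution in $z$,
$$
\db\Theta=-\pi\delta_\zeta-\frac{2(z-\bar z)}{(\zeta-\bar z)^{3}} .
$$
The last term belongs to $A^1$ as a function of $\zeta$, so $\db W=\nu$.

For the converse, choose compactly supported smooth functions $0\le\chi_n\le1$ that equal $1$ on an exhaustion of $\Hp$ and have $y|\nabla\chi_n|$ uniformly bounded. For $\phi\in A^1$ we have $\iint\chi_n\phi\,\db W=-\iint\phi W\,\db\chi_n$. The right side tends to $0$ by dominated convergence.
\end{proof}

The following is a form of Gardiner's principle of Teichm\"uller contraction \cite{G2}.

\begin{lm}\label{Contraction}
Let $F$ be a quasiconformal self-map of $\Hp$ with boundary function $h$. Suppose that $K(F)\le D$, and put $\kappa=\frac{D-1}{D+1}$. Then
$$
\|\mu_F\|_*\le\kappa-\frac1{2D}\left(\frac1{K^*(h)}-\frac1D\right).
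$$
\end{lm}

\begin{proof}
Let $\phi\in A^1$ have norm $1$. The inequality of Reich and Strebel \cite{RS}, see also \cite{GL}, states that
$$
\frac1{K^*(h)}\le\iint_\Hp\frac{\big|1-\mu_F\,\phi/|\phi|\big|^2}{1-|\mu_F|^2}\,|\phi| .
$$
The right side is at most $(1+\kappa^2-2\re\iint\mu_F\phi)/(1-\kappa^2)$. Since $1+\kappa^2=2\kappa+(1-\kappa^2)/D$, we get
$$
\re\iint\mu_F\phi\le\kappa-\frac{1-\kappa^2}{2}\left(\frac1{K^*(h)}-\frac1D\right).
$$
Finally, $K^*(h)\le D$ and $1-\kappa^2=4D/(D+1)^2\ge1/D$.
\end{proof}

\section{Approximation by Natural Extensions}\label{Approx}

In this section we show that a natural extension that is not close to extremal can be improved by a definite amount. Theorem \ref{Ext} follows by repeating the improvement.

\begin{thm}\label{Step}
Let $R\ge1$ and $1<\theta_1\le\theta_2$. There is $\gamma=\gamma(R,\theta_1,\theta_2)>0$ with the following property. For every natural extension $E$ on $X_R$ with $\theta_1\le\theta(E)\le\theta_2$, there is a natural extension $E'$ on $X_R$ with $\theta(E')\le e^{-\gamma}\theta(E)$.
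\end{thm}

For a single map, such an improvement is the variation used by Hamilton \cite{Ha} and Krushkal. The point here is to choose the variation naturally and continuously in $h$. This is possible because the admissible directions of descent form a convex set, so that local choices can be averaged. The average is taken over the affine group, and it uses amenability in the way that \cite{Mc} does for amenable coverings. We split the argument into three lemmas.

\begin{lm}\label{Cutoff}
For every $\delta>0$ there is a non-negative $\chi\in C_c^\infty(\Hp)$ with
$$
\iint_\Hp\chi\,\frac{d\xi\,d\eta}{\eta}=1\qquad\text{and}\qquad\iint_\Hp|\nabla\chi|\,d\xi\,d\eta<\delta .
$$
\end{lm}

\begin{proof}
Take a non-negative $\varphi\in C_c^\infty(-1,1)$ with integral $1$, and put
$$
\chi(\zeta):=\frac1{LM}\,\varphi\Big(\frac\xi L\Big)\,\varphi\Big(\frac{\log\eta}{M}\Big).
$$
The first identity is clear. The integrals of $|\partial\chi/\partial\eta|$ and $|\partial\chi/\partial\xi|$ are at most $\|\varphi'\|_1/M$ and $e^M\|\varphi'\|_1/L$, respectively. Choose $M$ large, and then $L$ large.
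\end{proof}

A \emph{natural field} on $X_R$ is a continuous map $h\mapsto V^h$ from $X_R$ to $C^\infty(\Hp)$ such that
$$
V^h\circ a_z=y\,V^{h_z}\qquad(z\in\Hp).
$$
For such a field, $\db V^{h_z}=(\db V^h)\circ a_z$. Evaluating both identities at $i$ and using the compactness of $X_R$, we see that $V^h/y$ and $\db V^h$ are bounded. So $\db V^h$ is trivial by Lemma \ref{Field}.

\begin{lm}\label{Glue}
Let $m\in C(X_R)$ with $|m|\le1$. Let $b:X_R\to[0,1]$ be lower semicontinuous, and suppose that
$$
b(h_z)=b(h)\quad\text{and}\quad\|m^h\|_*\le b(h)\qquad(h\in X_R,\ z\in\Hp).
$$
Then for every $\epsilon>0$ there is a natural field $V$ such that $|m^h-\db V^h|\le b(h)+\epsilon$ on $\Hp$ for all $h\in X_R$.
\end{lm}

\begin{proof}
Take $\chi$ from Lemma \ref{Cutoff} with $\delta=\epsilon/(6C_0)$, and let $S$ be its support.

We first solve the problem on $S$. Fix $g\in X_R$. By the Hahn--Banach theorem there is $\sigma\in L^\infty(\Hp)$ such that $\|\sigma\|_\infty\le b(g)$ and $m^g-\sigma$ is trivial. Lemma \ref{Field} gives $W$ with $\db W=m^g-\sigma$ and $|W(\zeta)|\le2C_0\eta$. Convolve $W$ near $S$ with a non-negative mollifier of small support, and cut off away from $S$. Since $m^g$ is continuous, we obtain $U\in C^\infty(\Hp)$ with
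$$
|U(\zeta)|\le3C_0\eta\ \text{ on } S,\qquad \max_S|m^g-\db U|<b(g)+\frac\epsilon2 .
$$
For this $U$, the second inequality remains true when $g$ varies in a neighborhood, because its left side is continuous in $g$ and $b$ is lower semicontinuous.

Cover $X_R$ by finitely many such neighborhoods, with corresponding functions $U_j$. Let $\{\psi_j\}$ be a subordinate partition of unity, and put $W^g:=\sum_j\psi_j(g)U_j$. Then $g\mapsto W^g$ is continuous into $C^\infty(\Hp)$, and
\begin{equation}\label{local}
|W^g(\zeta)|\le3C_0\eta,\qquad|m^g(\zeta)-\db W^g(\zeta)|\le b(g)+\frac\epsilon2\qquad(\zeta\in S,\ g\in X_R).
\end{equation}

Now we assemble the local solutions. Write $w=p+ir$ and define
$$
V^h(z):=\iint_\Hp r\,\big(\chi W^{h_w}\big)\big(a_w^{-1}(z)\big)\,\frac{dp\,dr}{r^2}.
$$
When $z$ stays in a compact set, only a compact set of $w$ contributes. Hence $h\mapsto V^h$ is continuous into $C^\infty(\Hp)$. The measure $dp\,dr/r^2$ is invariant under affine maps. So the substitution $w=a_{z_0}(w')$ and \eqref{chain} give $V^h\circ a_{z_0}=(\im z_0)\,V^{h_{z_0}}$, and $V$ is a natural field.

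Fix $z$, and use $\zeta=a_w^{-1}(z)=(z-p)/r$ as the variable of integration. Then $dp\,dr/r^2=d\xi\,d\eta/\eta$ and $m^h(z)=m^{h_w}(\zeta)$. Differentiating under the integral sign, we find
$$
m^h(z)-\db V^h(z)=\iint_\Hp\Big[\chi\cdot\big(m^{h_w}-\db W^{h_w}\big)-W^{h_w}\,\db\chi\Big](\zeta)\,\frac{d\xi\,d\eta}{\eta}.
$$
By \eqref{local} and the identity $b(h_w)=b(h)$, the modulus of this expression is at most $b(h)+\epsilon/2+3C_0\delta=b(h)+\epsilon$.
\end{proof}

We have no uniform control of the derivative $\partial V^h$. For this reason we do not use the flow of $V^h$. We solve a Beltrami equation instead, and then correct the boundary values.

\begin{lm}\label{Integrate}
Let $V$ be a natural field with $|\db V^h|\le2$, and let $0<\tau\le\frac14$. For $h\in X_R$ there are quasiconformal $C^1$ diffeomorphisms $G^h$ of $\Hp$, equal to the identity on $\R$, such that $h\mapsto G^h$ is continuous into $C^1(\Hp)$ and
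$$
G^h\circ a_z=a_z\circ G^{h_z},\qquad |\mu_{G^h}-\tau\,\db V^h|\lesssim\tau^2 .
$$
\end{lm}

\begin{proof}
Let $\nu^h:=\db V^h$ and $F^h:=w^{\tau\nu^h}$, and let $u^h$ be the boundary function of $F^h$. Put
$$
G^h:=(E_0u^h)^{-1}\circ F^h .
$$
This map is the identity on $\R$. It is a $C^1$ diffeomorphism that depends continuously on $h$, by Lemma \ref{Standard}(iii). Since $\nu^{h_z}=\nu^h\circ a_z$, uniqueness for the Beltrami equation gives
$$
F^h\circ a_z=a_{u^h[z]}\circ F^{h_z},\qquad(u^h)_z=u^{h_z}.
$$
Together with \eqref{natural} for $E_0$, this proves that $G^h\circ a_z=a_z\circ G^{h_z}$.

Extend $\nu^h$ to $\C$ by reflection. For complex $s$ with $|s|<\frac12$, let $f^s$ be the quasiconformal homeomorphism of $\C$ with coefficient $s\nu^h$ that fixes $0$ and $1$. Thus $f^\tau=u^h$ on $\R$. Fix $x\in[-1,1]$. By \cite{AB}, $f^s(x)$ is holomorphic in $s$ and is bounded by an absolute constant for $|s|\le\frac13$. Its derivative at $s=0$ is
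$$
-\frac2\pi\re\iint_\Hp\nu^h(\zeta)\,\frac{x(x-1)}{\zeta(\zeta-1)(\zeta-x)}\,d\xi\,d\eta ,
$$
which vanishes because $\nu^h$ is trivial. Cauchy's estimates now give $|u^h-\id|\lesssim\tau^2$ on $[-1,1]$.

The last bound holds for every $h\in X_R$, and so for every $(u^h)_z$. By \eqref{BAsmall}, $\|\mu_{E_0u^h}\|_\infty\lesssim\tau^2$. Since $E_0u^h=F^h\circ(G^h)^{-1}$, formula \eqref{comp} gives the estimate for $\mu_{G^h}$.
\end{proof}

With these lemmas in hand, we return to the statement made at the start of the section.

\begin{proof}[Proof of Theorem \ref{Step}]
Let $m$ be as in \eqref{coef}, and put
$$
D(h):=\theta(E)K^*(h),\qquad\kappa(h):=\frac{D(h)-1}{D(h)+1},\qquad c:=\frac{1-1/\theta_1}{4\theta_2R^2}.
$$
Then $|m^h|\le\kappa(h)$, and Lemma \ref{Contraction} gives $\|m^h\|_*\le\kappa(h)-2c$. In particular, $\kappa\ge2c$. The function $b:=\kappa-2c$ is lower semicontinuous and invariant under rescaling. Lemma \ref{Glue}, with $\epsilon=c$, therefore provides a natural field $V$ with
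\begin{equation}\label{gain}
|m^h-\db V^h|\le\kappa(h)-c .
\end{equation}
It follows that $|\db V^h|\le2$. Take $G^h$ from Lemma \ref{Integrate}, and define
$$
E'h:=Eh\circ(G^h)^{-1}.
$$
This is a natural extension on $X_R$.

Fix $h$ and $z$, and abbreviate
$$
\mu=m^h(z),\qquad\nu=\db V^h(z),\qquad\sigma=\mu_{G^h}(z),\qquad\rho=|\mu_{E'h}(G^h(z))|.
$$
By \eqref{comp},
$$
1-\rho^2=\frac{(1-|\mu|^2)(1-|\sigma|^2)}{|1-\bar\sigma\mu|^2}.
$$
We have $\sigma=\tau\nu+O(\tau^2)$. So there are absolute constants $C_1$ and $\tau_0\le\frac14$ such that, for $\tau\le\tau_0$,
$$
\log(1-\rho^2)\ge\log(1-|\mu|^2)+2\tau\re(\bar\nu\mu)-C_1\tau^2 .
$$
By \eqref{gain}, $2\re(\bar\nu\mu)\ge|\mu|^2-|\mu-\nu|^2\ge|\mu|^2-(\kappa-c)^2$. The function $s\mapsto\log(1-s)+\tau s$ is decreasing on $[0,1)$, and $|\mu|\le\kappa$. Hence
\begin{align*}
\log(1-\rho^2)&\ge\log(1-\kappa^2)+\tau\big(\kappa^2-(\kappa-c)^2\big)-C_1\tau^2\\
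&\ge\log(1-\kappa^2)+3c^2\tau-C_1\tau^2 .
\end{align*}
Choose $\tau:=\min\{\tau_0,c^2/C_1\}$ and $\gamma:=2c^2\tau$. These numbers depend only on $R$, $\theta_1$ and $\theta_2$, and
$$
-\log(1-\rho^2)\le-\log(1-\kappa^2)-\gamma .
$$
As a function of $s=\log\frac{1+\rho}{1-\rho}\ge0$, the quantity $-\log(1-\rho^2)=2\log\cosh(s/2)$ is increasing and has derivative at most $1$. We conclude that $\frac{1+\rho}{1-\rho}\le e^{-\gamma}D(h)$. Since $z$ and $h$ were arbitrary, $\theta(E')\le e^{-\gamma}\theta(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ext}]
If $\theta(E_0)\le1+\epsilon$, take $E=E_0$. Otherwise apply Theorem \ref{Step} repeatedly, starting from $E_0$, with $\theta_1=1+\epsilon$ and $\theta_2=\theta(E_0)$. The number $\gamma$ is the same at each step. After finitely many steps we reach a natural extension with $\theta(E)<1+\epsilon$.
\end{proof}

\section{The Limit Set of a Quasisymmetric Map}\label{Limits}

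For $h\in QS$, let $\Lambda(h)$ be the set of all limits of sequences $h_{z_n}$ with $\im z_n\to0$. It is a compact subset of $X_R$ for $R=K^*(h)$, and it is invariant under rescaling by \eqref{chain}. By compactness, $\dist(h_z,\Lambda(h))\to0$ as $y\to0$. All limits as $y\to0$ are understood to be uniform in $x$.

\subsection{Uniformly Symmetric Families}

We first express the definitions of Section 1 in terms of rescalings.

\begin{lm}\label{SymRescale}
A family $\cF$ satisfies \eqref{sym} if and only if $f_z\to\id$ as $y\to0$, uniformly in $f\in\cF$.
\end{lm}

\begin{proof}
Condition \eqref{sym} says that $f_z(-1)\to-1$, so one implication is clear. Assume \eqref{sym}, and let $g_n$ be the rescaling of some $f_n\in\cF$ at $z_n$, where $\im z_n\to0$. For two fixed adjacent intervals of equal length, the ratio of the lengths of their images under $g_n$ tends to $1$. Since $g_n$ fixes $0$ and $1$, it follows that $g_n(s)\to s$ for every dyadic rational $s$. The convergence is locally uniform because the maps are monotone.
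\end{proof}

\begin{lm}\label{Criterion}
Let $h,\tilde h\in QS$, and let $\cF$ be uniformly symmetric. Then $\tilde h\cF h^{-1}$ is uniformly symmetric if and only if
$$
\dist\big(\tilde h_{f[z]},h_z\big)\to0\quad\text{as } y\to0,\ \text{uniformly in } f\in\cF .
$$
\end{lm}

\begin{proof}
The family $\tilde h\cF h^{-1}$ is uniformly equicontinuous, since $\tilde h$ and $h^{-1}$ are uniformly continuous. If $u=\tilde h\circ f\circ h^{-1}$, then \eqref{chain} gives
$$
u_{h[z]}=\tilde h_{f[z]}\circ f_z\circ(h_z)^{-1}.
$$
Moreover, $\im h[z]\to0$ if and only if $y\to0$. Consider any sequence of pairs $(f,z)$ with $y\to0$. After passing to a subsequence, we may assume that $\tilde h_{f[z]}\to\tilde g$ and $h_z\to g$. Then $u_{h[z]}\to\tilde g\circ g^{-1}$, because $f_z\to\id$. The assertion now follows from Lemma \ref{SymRescale}.
\end{proof}

Taking $\cF=\{\id\}$, we see that $[h]=[\tilde h]$ if and only if $\dist(\tilde h_z,h_z)\to0$ as $y\to0$. Taking $\tilde h=h$, we see that $[h]\in AT(\fF)$ if and only if, for each $\cF\in\fF$,
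\begin{equation}\label{invariant}
\dist\big(h_{f[z]},h_z\big)\to0\quad\text{as } y\to0,\ \text{uniformly in } f\in\cF .
\end{equation}
By equicontinuity, $\im f[z]\to0$ uniformly in $f\in\cF$. So \eqref{invariant} depends only on the class of $h$.

\subsection{Maps from $AT$ into the Universal Teichm\"uller Space}

The universal Teichm\"uller space $T$ is the set of normalized quasisymmetric maps of $\R$, with the distance $d_T(g,\tilde g):=\frac12\log K^*(\tilde g\circ g^{-1})$. Let $\cQ^-$ and $\cQ$ be the Banach spaces of holomorphic quadratic differentials that are bounded for the hyperbolic metric, on the lower half-plane and on the exterior of $\D$ respectively. Let $\cQ_0\subset\cQ$ consist of those whose hyperbolic size tends to $0$ at the unit circle. We write $S$ for the Schwarzian derivative.

For $g\in T$, take a quasiconformal extension of $g$ to $\Hp$. Let $W$ be a quasiconformal homeomorphism of $\C$ that has the same coefficient on $\Hp$ and is conformal on the lower half-plane. The Bers embedding is $\Phi(g):=S(W)\in\cQ^-$. The same construction for $\D$, taken modulo $\cQ_0$, defines $\widehat\Phi:AT\to\cQ/\cQ_0$. We use the following known results.

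\begin{lm}\label{Known}
\begin{itemize}
\item[(i)] The maps $\Phi$ and $\widehat\Phi$ are biholomorphic onto open subsets of $\cQ^-$ and $\cQ/\cQ_0$ \cite{GL,EGL1,EMS}.
\item[(ii)] The projection from the open unit ball of $L^\infty(\D)$ onto $AT$ is holomorphic. For $u\in QS$, the map $[h]\mapsto[h\circ u^{-1}]$ is a biholomorphic isometry of $AT$ \cite{GS,EGL1}.
\item[(iii)] Holomorphic maps from $(\D,d_\D)$ to $(T,d_T)$ do not increase distances \cite{G1,EKK}.
\end{itemize}
\end{lm}

\begin{prop}\label{LimitMap}
Let $\mathbf z=(z_n)$ be a sequence in $\Hp$ with $y_n=\im z_n\to0$, and let $\omega$ be a free ultrafilter on the positive integers. Put $\Pi_{\mathbf z,\omega}[h]:=\lim_\omega h_{z_n}$. There is a bounded linear map $L_{\mathbf z,\omega}:\cQ/\cQ_0\to\cQ^-$ such that
$$
\Phi\circ\Pi_{\mathbf z,\omega}=L_{\mathbf z,\omega}\circ\widehat\Phi .
$$
In particular, $\Pi_{\mathbf z,\omega}:AT\to T$ is holomorphic.
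\end{prop}

\begin{proof}
Let $e_n(\zeta):=\exp(2\pi i\,a_{z_n}(\zeta))$. This map sends the lower half-plane into the exterior of $\D$. By the Schwarz lemma, the pullback $e_n^*\phi:=(\phi\circ e_n)(e_n')^2$ is a contraction from $\cQ$ to $\cQ^-$. So the locally uniform limit $\lim_\omega e_n^*\phi$ defines a bounded linear map. It vanishes on $\cQ_0$, because $y_n\to0$. Let $L_{\mathbf z,\omega}$ be the induced map on $\cQ/\cQ_0$.

Let $h\in QS$ and $g=\lim_\omega h_{z_n}$. The map $E_0h$ commutes with $z\mapsto z+1$, so it descends to a quasiconformal extension of $h$ to $\D$. Let $W$ be a quasiconformal homeomorphism of $\C$ that has the coefficient of this extension on $\D$ and is conformal outside. Let $W_n$ be $W\circ e_n$, followed by the complex affine map that makes it fix $0$ and $1$.

The map $W_n$ is injective on $|\zeta|<1/(2y_n)$. Its coefficient is $\mu_{E_0(h_{z_n})}$ on $\Hp$ and $0$ on the lower half-plane. By Lemma \ref{Standard}(ii), $W_n$ converges along $\omega$ to a homeomorphism $W_\infty$ of $\C$ with coefficient $\mu_{E_0g}$ on $\Hp$ and $0$ below. On the lower half-plane,
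$$
S(W_n)=e_n^*S(W)+2\pi^2y_n^2 .
$$
Passing to the limit, we get $\Phi(g)=S(W_\infty)=L_{\mathbf z,\omega}\widehat\Phi[h]$.
\end{proof}

\begin{cor}\label{Submanifold}
The set $\widehat\Phi(AT(\fF))$ is the intersection of $\widehat\Phi(AT)$ with a closed linear subspace of $\cQ/\cQ_0$.
\end{cor}

\begin{proof}
Let $\cF\in\fF$, $f_n\in\cF$ and $\im z_n\to0$, and put $\mathbf z':=(f_n[z_n])$. By \eqref{invariant}, $[h]\in AT(\fF)$ if and only if $\Pi_{\mathbf z',\omega}[h]=\Pi_{\mathbf z,\omega}[h]$ for all such choices and all $\omega$. Since $\Phi$ is injective, this says that $\widehat\Phi[h]$ lies in the kernel of every operator $L_{\mathbf z',\omega}-L_{\mathbf z,\omega}$.
\end{proof}

\section{Characterization of the Kobayashi Distance on $AT(\fF)$}\label{Char}

We begin by computing the boundary dilatation from the limit set. The method of measuring a size at the boundary by limits of translates, after a decomposition into local pieces, is used for essential norms on Bergman spaces by Su\'arez \cite{Sua} and by Mitkovski, Su\'arez and Wick \cite{MSW}. Formula \eqref{formula} below is a nonlinear counterpart of their results.

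\begin{thm}\label{Dilatation}
Let $h\in QS$. Then
\begin{equation}\label{formula}
H(h)=\sup_{g\in\Lambda(h)}K^*(g).
\end{equation}
Moreover, for every $\epsilon>0$, $h$ has a quasiconformal extension $F$ to $\Hp$ that commutes with $z\mapsto z+1$ and has the following properties:
\begin{itemize}
\item[(i)] $\displaystyle\limsup_{y\to0}\frac{1+|\mu_F(z)|}{1-|\mu_F(z)|}\le(1+\epsilon)H(h)$;
\item[(ii)] whenever $\cF$ and $h\cF h^{-1}$ are uniformly symmetric, $\mu_F(f[z])-\mu_F(z)\to0$ as $y\to0$, uniformly in $f\in\cF$.
\end{itemize}
\end{thm}

\begin{proof}
Let $K_\infty$ denote the supremum in \eqref{formula}. Suppose that an extension of $h$ to $\D$ is $D$-quasiconformal near the circle. Lift it by the exponential and reflect it. We obtain a $D$-quasiconformal embedding $\widetilde F$ of a strip $|y|<y_0$, equal to $h$ on $\R$. If $h_{z_n}\to g$ with $\im z_n\to0$, apply Lemma \ref{Standard}(ii) to the maps $a_{h[z_n]}^{-1}\circ\widetilde F\circ a_{z_n}$. The limit is a $D$-quasiconformal extension of $g$. Hence $K_\infty\le H(h)$.

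Now take $E$ from Theorem \ref{Ext} with $R=K^*(h)$, and put $F:=Eh$. This map commutes with $z\mapsto z+1$, so it descends to $\D$. By \eqref{coef}, $\mu_F(z)=m(h_z)$ with $m\in C(X_R)$. For $g\in\Lambda(h)$ we have
\begin{equation}\label{onlimit}
\frac{1+|m(g)|}{1-|m(g)|}\le K(Eg)\le(1+\epsilon)K_\infty .
\end{equation}
Since $\dist(h_z,\Lambda(h))\to0$, the upper limit in (i) is at most $(1+\epsilon)K_\infty$. This gives $H(h)\le(1+\epsilon)K_\infty$ for every $\epsilon$, and proves \eqref{formula} and (i). Statement (ii) follows from \eqref{invariant} and the uniform continuity of $m$.
\end{proof}

Next we construct the holomorphic discs. A single disc serves for all collections $\fF$ at once.

\begin{thm}\label{Discs}
Let $[h],[\tilde h]\in AT$ and $\epsilon>0$. There are $k\in(0,1)$ and a holomorphic map $\varphi:\D\to AT$ such that
$$
\varphi(0)=[\tilde h],\qquad\varphi(k)=[h],\qquad d_\D(0,k)=d_{AT}([\tilde h],[h])+\tfrac12\log(1+\epsilon),
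$$
and such that $\varphi(\D)\subset AT(\fF)$ for every $\fF$ with $[h],[\tilde h]\in AT(\fF)$.
\end{thm}

\begin{proof}
If $[\tilde h]\in AT(\fF)$, then $\tilde h\fF\tilde h^{-1}$ is again a collection of uniformly symmetric families. Right translation by $\tilde h^{-1}$ carries $AT(\fF)$ onto $AT(\tilde h\fF\tilde h^{-1})$. By Lemma \ref{Known}(ii), we may therefore assume that $\tilde h=\id$. We may also assume that $h(0)=0$, so that $h\in X_R$ with $R=K^*(h)$.

Let $E$ and $m$ be as in the preceding proof, and define $k$ by
$$
\frac{1+k}{1-k}=(1+\epsilon)H(h).
$$
By \eqref{onlimit}, $|m|\le k$ on $\Lambda(h)$. Put $n:=m/\max\{k,|m|\}$. Then $n\in C(X_R)$, $|n|\le1$, and $kn=m$ on $\Lambda(h)$.

For $t\in\D$ and $g\in X_R$, let $\Psi_t(g)$ be the boundary function of $w^{tn^g}$. By Lemma \ref{Standard}(iii), $\Psi_t$ is continuous on $X_R$, and so it is uniformly continuous. Since $n^{g_z}=n^g\circ a_z$, uniqueness for the Beltrami equation gives
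\begin{equation}\label{factor}
\Psi_t(g)_z=\Psi_t(g_z).
\end{equation}

The coefficient $n^h$ has period $1$. So $w^{tn^h}$ conjugates $z\mapsto z+1$ to an affine map without real fixed points that sends $0$ to $1$, which must be $z\mapsto z+1$ itself. Thus $\Psi_t(h)\in QS$, and $w^{tn^h}$ descends to a self-map of $\D$ whose coefficient depends linearly on $t$. By Lemma \ref{Known}(ii), the map
$$
\varphi(t):=[\Psi_t(h)]
$$
is holomorphic. Clearly $\varphi(0)=[\id]$.

If $g\in\Lambda(h)$, then all rescalings of $g$ lie in $\Lambda(h)$. Hence $kn^g=m^g=\mu_{Eg}$, and $\Psi_k(g)=g$. By \eqref{factor} and continuity,
$$
\dist\big(\Psi_k(h)_z,h_z\big)=\dist\big(\Psi_k(h_z),h_z\big)\to0\quad\text{as } y\to0 .
$$
So $\varphi(k)=[h]$ by Lemma \ref{Criterion}.

Finally, suppose that $h$ satisfies \eqref{invariant} for a family $\cF$. By \eqref{factor} and the uniform continuity of $\Psi_t$, the map $\Psi_t(h)$ satisfies \eqref{invariant} as well. Hence $\varphi(t)\in AT(\fF)$ whenever $[h]\in AT(\fF)$.
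\end{proof}

The main theorem is now a short deduction.

\begin{proof}[Proof of Theorem \ref{Main}]
By Corollary \ref{Submanifold} and Lemma \ref{Known}(i), $AT(\fF)$ is a closed complex submanifold of $AT$, modeled on a closed subspace of $\cQ/\cQ_0$. Theorem \ref{Discs} shows that it is connected and that $d_\fF\le d_{AT}$.

For the opposite inequality, it suffices to show that a holomorphic map $\varphi:\D\to AT$ does not increase distances. Using automorphisms of $\D$ and Lemma \ref{Known}(ii), we need only compare $\varphi(0)=[\id]$ with a point $\varphi(t)=[h]$. Every $g\in\Lambda(h)$ has the form $\Pi_{\mathbf z,\omega}[h]$. By Proposition \ref{LimitMap}, the map $\Pi_{\mathbf z,\omega}\circ\varphi:\D\to T$ is holomorphic, and it sends $0$ to $\id$ and $t$ to $g$. Lemma \ref{Known}(iii) gives $\frac12\log K^*(g)\le d_\D(0,t)$. Taking the supremum over $g$ and using \eqref{formula}, we obtain $d_{AT}([\id],[h])\le d_\D(0,t)$.
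\end{proof}

\subsection{The Case of Circle Endomorphisms}

For $\cT_N$ the supremum in \eqref{formula} is attained at one explicit map. If $f=q^{-j}$, then $f[z]=N^{-j}z$. So \eqref{invariant} says that $[h]\in\cT_N$ if and only if
\begin{equation}\label{uniform}
\sup_{j\ge1}\dist\big(h_{N^{-j}z},h_z\big)\to0\quad\text{as } y\to0 .
\end{equation}
In that case the rescalings of $h$ at the points $iN^{-j}$ form a Cauchy sequence. Its limit is
$$
h^\infty(x):=\lim_{j\to\infty}\frac{h(N^{-j}x)-h(0)}{h(N^{-j})-h(0)} .
$$
This limit carries the same information as the scaling function of the endomorphism, which is a known complete invariant \cite{Sul,J}. The next result shows that it also determines the distance.

\begin{thm}
The map $[h]\mapsto h^\infty$ is a holomorphic embedding of $\cT_N$ in $T$ that preserves distances. That is, for $[h],[\tilde h]\in\cT_N$, the Kobayashi and Teichm\"uller distances between $[h]$ and $[\tilde h]$ both equal
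$$
\tfrac12\log K^*\big(\tilde h^\infty\circ(h^\infty)^{-1}\big).
$$
\end{thm}

\begin{proof}
The map is the restriction of $\Pi_{\mathbf z,\omega}$ for $\mathbf z=(iN^{-j})$, so it is holomorphic. By \eqref{chain}, $(h^\infty)_z=\lim_jh_{N^{-j}z}$. Hence \eqref{uniform} gives
\begin{equation}\label{close}
\dist\big((h^\infty)_z,h_z\big)\to0\quad\text{as } y\to0 ,
\end{equation}
and the same holds for $\tilde h$. Put $u:=\tilde h\circ h^{-1}$ and $v:=\tilde h^\infty\circ(h^\infty)^{-1}$. Again by \eqref{chain},
$$
u_{h[z]}=\tilde h_z\circ(h_z)^{-1},\qquad v_{h^\infty[z]}=(\tilde h^\infty)_z\circ\big((h^\infty)_z\big)^{-1}.
$$
Taking $z=iN^{-j}$ in the first identity shows that $v\in\Lambda(u)$. On the other hand, \eqref{close} and the two identities show that every $g\in\Lambda(u)$ is a limit of rescalings of $v$. By lower semicontinuity, $K^*(g)\le K^*(v)$. Formula \eqref{formula} now gives $H(u)=K^*(v)$, and Theorem \ref{Main} completes the proof.
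\end{proof}

\subsection{The Fuchsian Case}

Let $\Gamma$ be the group of a compact hyperbolic surface. By \cite{Mc}, the inclusion of the Teichm\"uller space of $\Gamma$ in $T$ strictly decreases the Kobayashi distance between distinct points. By Theorem \ref{Main}, the inclusion of $AT(\Gamma)$ in $AT$ preserves it. The same result of McMullen shows that the affine group in Theorem \ref{Ext} cannot be enlarged to the M\"obius group.

\begin{prop}
There are $R$ and $\epsilon>0$ for which no operator $E$ as in Theorem \ref{Ext} satisfies $E(a\circ h\circ b)=a\circ Eh\circ b$ for all M\"obius maps $a,b$ of $\Hp$ such that $a\circ h\circ b$ fixes $\infty$.
\end{prop}

\begin{proof}
Let $F$ be a lift to $\Hp$, fixing $\infty$, of a non-conformal Teichm\"uller map between compact surfaces. Let $h$ be its boundary function. Then $K^*(h)<K(F)$ by \cite{Mc}. An operator with the stated property would make $Eh$ equivariant for the covering groups. So $Eh$ would descend to a map homotopic to the Teichm\"uller map, and $K(Eh)\ge K(F)$. This contradicts (iii) when $R=K^*(h)$ and $1+\epsilon<K(F)/K^*(h)$.
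\end{proof}

\end{document}
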